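\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
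\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A Reid--Tai formula for wild quotients of tori and ordinary abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on an algebraic torus or an ordinary abelian variety, or more generally on an ordinary semiabelian variety $A$, in characteristic $p>0$. We compute the smallest log discrepancy of the quotient along the branch locus, with no restriction on $p$ or on the group. It is the minimum of the ages of the nontrivial elements of order prime to $p$ and of the numbers $\codim A^g-1$ for the elements $g$ of order $p$. Hence the quotient is always log terminal, and we obtain necessary and sufficient conditions for it to be canonical or terminal. The main step is a sharp bound for the number of moduli of a wildly ramified Galois extension of a Laurent series field in terms of a base change conductor. As applications, we show that rings of multiplicative invariants and quotients by monomial representations are log terminal in every characteristic; the latter statement was suggested by Yasuda.
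\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of the quotient of a smooth variety by a finite group $\Gamma$ are well understood when $|\Gamma|$ is invertible in the base field. The smallest log discrepancy of a divisor $E$ centered in the branch locus is then given by
\[
\min_E\,a(E)\,=\,\min_{g\neq 1}\,\age(g)\;,\qquad\qquad(*)
\]
where the ages are read off from the eigenvalues of $g$ at its fixed points. In particular, the quotient is log terminal, and $(*)$ yields the criterion of Reid, Shepherd-Barron and Tai for canonical and terminal singularities, cf.\ \cite{reid} (4.11).

If the characteristic $p$ divides $|\Gamma|$, then the action need not be linearizable, and the quotient need not be log canonical. Yasuda asks when a wild quotient singularity is terminal, canonical, log terminal or log canonical, and he asks for a criterion in terms of representations, cf.\ \cite{yopen} Problems 3.1 and 3.2. Criteria are known for linear actions of cyclic $p$-groups \cite{ydisc,tanno} and of certain metacyclic groups \cite{ty}. Yamamoto \cite{yamamoto} has shown that the question cannot, in general, be reduced to cyclic subgroups. The closest earlier result for arbitrary $\Gamma$ is Yasuda's theorem that quotients by permutation representations are canonical \cite{yperm}; in Remark 1.4 of that paper, he suggests that quotients by monomial representations may be log terminal. Work on nonlinear actions has concentrated on surfaces and on groups of order $p$. For instance, Totaro proved that the quotient of $\Gm^3$ by the inversion in characteristic $2$ is terminal but not Cohen--Macaulay, cf.\ \cite{totaro1} Thm.\ 5.1, and see also \cite{artin,totaro2}.

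In this article, we solve Yasuda's problem for all finite groups acting on ordinary semiabelian varieties, by finding the exact analog of $(*)$. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $A$ be an extension of an ordinary abelian variety by a torus over $k$, of dimension $n\geq1$. Let $\Gamma$ be a finite group of automorphisms of the variety $A$, let $\pi:A\to X=A/\Gamma$ be the quotient, and let $B\subset X$ be the image of the set of points with nontrivial stabilizer. We write $K_A=\pi^*(K_X+\Delta)$, where $\Delta$ is the effective $\Q$-divisor given by the ramification formula, and we let $a(E)$ denote the log discrepancy of a divisor $E$ with respect to $(X,\Delta)$. For $y\in A(k)$ and $g\neq 1$ in the stabilizer $\Gamma_y$, we set
\[
\mu_y(g)\,:=\,\begin{cases}\age(g\,|\,T_yA)&\text{if the order of $g$ is prime to $p$,}\\ \codim A^g-1&\text{if the order of $g$ is $p$.}\end{cases}
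\]
Elements of other orders play no role.

\begin{thm}\label{main}
If $\Gamma_y\neq 1$, then
\[
\min_E\,a(E)\,=\,\min_g\,\mu_y(g)\;,
\]
where $E$ varies among the divisors over $X$ whose center contains $\pi(y)$ and lies in $B$, and where $g$ varies among the nontrivial elements of $\Gamma_y$ of order $p$ or of order prime to $p$.
\end{thm}

\begin{cor}\label{criterion}
\leavevmode
\begin{enumerate}
\item The variety $X$ is log terminal. The pair $(X,\Delta)$ is log canonical, and it fails to be klt precisely when $p=2$ and some involution in $\Gamma$ fixes a divisor pointwise.
\item Assume that $\Gamma$ acts freely in codimension one. Then $X$ is canonical if and only if the nontrivial elements of order prime to $p$ have age $\geq1$ at all their fixed points. It is terminal if and only if these ages are $>1$ and no element of order $p$ has a fixed locus of codimension two.
\end{enumerate}
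\end{cor}

For $p$-groups, we also compute the minimal log discrepancy at a closed point. Let $\rk P$ denote the largest $r$ such that $P$ contains $(\Z/p)^r$.

\begin{thm}\label{closedpoint}
If $\Gamma_y$ is a $p$-group, then the minimum of $a(E)$ over the divisors $E$ with center $\pi(y)$ equals $n-\rk\Gamma_y$.
\end{thm}

Permutation representations are locally actions on tori, so these results refine the theorem of \cite{yperm} to exact formulas. They also imply the statement on monomial representations suggested there, cf.\ Corollary \ref{toric}. Some hypothesis on $A$ is necessary: the Kummer surface of a supersingular abelian surface in characteristic $2$ has an elliptic singularity \cite{katsura}; see also Remark \ref{example}. We do not address Yasuda's problem for general wild actions.

Let us describe the proof. As in the wild McKay correspondence \cite{ymotivic}, we sort the arcs on $X$ according to the Galois cover $\rho$ of the formal disc that they induce. The arcs belonging to $\rho$ are points of a twist $A_\rho$ of $A$, and their volume is governed by the base change conductor $c(\rho)$ of $A_\rho$. By theorems of Chai--Yu and de Shalit \cite{cy} and of Chai--Kappen \cite{ck}, this number is a refined half of an Artin conductor; for permutation representations, compare \cite{wy}. Log discrepancies are then controlled by the differences $c(\rho)-d(\rho)$, where $d(\rho)$ is the number of moduli of $\rho$. To bound $d(\rho)$ for an arbitrary group, we degenerate $\rho$ to a tame cover. The Swan conductor always jumps in codimension one, and we show, using Jacobians of $p$-rank zero, that each jump lowers $c$ by a positive integer. Thus every modulus costs at least one unit of $c$. The use of a purity statement to bound dimensions is modeled on the theory of Newton strata \cite{djo}. No resolution of singularities is needed.

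Section \ref{notation} fixes our conventions. In Section \ref{conductor}, we recall the invariant $c$ and relate it to Jacobians. Section \ref{moduli} contains the bound for the number of moduli, Proposition \ref{bound}. In Section \ref{arcs}, we set up the dimension count for arcs, and in Section \ref{formula} we prove the statements above. Section \ref{applications} treats lattices, permutations, toric varieties and pluricanonical forms.

\section{Notation}\label{notation}

The letters $k'$ and $\Omega$ denote algebraically closed fields with $k\subseteq k'\subseteq\Omega$, and $\ord$ is the $t$-adic valuation on $\Omega((t))$. Since every finite extension of $k'((t))$ is totally ramified, $k'((t))$ is algebraically closed in $\Omega((t))$.

A \emph{divisor over} a normal variety $X$ is a prime divisor on a normal variety that maps birationally to $X$. A pair is log canonical (resp.\ klt) if all log discrepancies are $\geq0$ (resp.\ $>0$). We call $X$ log terminal if $(X,0)$ is klt, and canonical (resp.\ terminal) if all exceptional divisors have log discrepancy $\geq1$ (resp.\ $>1$), cf.\ \cite{km} \S 2.3. Finite quotients of $\Q$-factorial varieties are $\Q$-factorial, cf.\ \cite{km} Lemma 5.16.

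For each $m$ prime to $p$, we fix a primitive $m$-th root of unity $\zeta_m\in k$. If a group element $s$ of order $m$ acts on a $k$-vector space $W$ with eigenvalues $\zeta_m^{r_i}$, where $0\leq r_i<m$, then $\age(s|W):=\sum_ir_i/m$. The age of $s$ on a $\Q_p$-vector space is its age on $M\otimes_{\Z_p}k$, for any stable lattice $M$. We have
\[
\age(s|W)+\age(s^{-1}|W)=\codim W^s\;.
\]
The set of ages of the generators of a cyclic group does not depend on the choice of $\zeta_m$.

The formal group of $A$ is $M\otimes_{\Z_p}\widehat{\mathbb{G}}_m$ for a free $\Z_p$-module $M$ of rank $n$; we set $V(A):=M\otimes_{\Z_p}\Q_p$. An automorphism of the variety $A$ that fixes the origin is a group automorphism. A finite group $I$ of such automorphisms acts faithfully on $V(A)$, and
\[
T_0A=M\otimes_{\Z_p}k\;,\qquad\dim A^I=\dim V(A)^I\;.
\]
Let $\omega$ be a nonzero translation invariant $n$-form on $A$, and let $\nu=|\Gamma|$. The group $\Gamma$ acts on $\omega$ by scalars, so $\theta:=\omega^{\otimes\nu}$ descends to a rational $\nu$-canonical form on $X$. Its divisor is $-\nu\Delta$, and therefore
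\begin{equation}\label{logdisc}
a(E)\,=\,1+\frac1\nu\ord_E\theta\;.
\end{equation}

\section{The conductor of a local cover}\label{conductor}

We state the results of \cite{ck} that we need, in terms of group actions on schemes. We then derive a formula of Chevalley--Weil type for $p$-divisible groups of Jacobians.

\subsection{Definition and basic properties}

A \emph{local $I$-cover} $\rho$ over $\Omega$ is a finite Galois extension $L$ of $K=\Omega((t))$ together with an identification of $I$ with the automorphism group of the $K$-scheme $\Spec L$. The group $I$ has a normal Sylow $p$-subgroup $P$, and $L^P=K(t^{1/m})$ with $m=[I:P]$. We can write $I=P\rtimes\langle s\rangle$, where $s$ has order $m$ and $s^*t^{1/m}=\zeta_mt^{1/m}$. We call $s$ a \emph{tame generator}.

If $V$ is a representation of $I$ over $\Q_p$ and if $(I_i)$ is the ramification filtration in the lower numbering, we set
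\[
f(\rho,V):=\dim V^I\;,\qquad\sw(\rho,V):=\sum_{i\geq1}\frac{\codim V^{I_i}}{[I:I_i]}\;.
\]

\begin{defi}\label{cdef}
The \emph{conductor} of $\rho$ with respect to $V$ is
\[
c(\rho,V)\,:=\,\age(s|V^P)+\frac12\left(\codim V^P+\sw(\rho,V)\right)\;.
\]
\end{defi}

We drop $\rho$ or $V$ from the notation when they are clear from the context. The conductor is additive in $V$, and
\begin{equation}\label{bisection}
c(V)+c(V^\vee)\,=\,\dim V-f(V)+\sw(V)\;.
\end{equation}
It is the value of the refined Artin character of \cite{ck} \S 3.2 on $V^\vee$, where the field automorphism $h^*$ acts by the transpose of $h\in I$.

\begin{thm}[Chai--Kappen]\label{ckthm}
Let $\rho$ be a local $I$-cover.
\begin{enumerate}
\item If $I$ acts on $V$ through a quotient, then $c(\rho,V)$ may be computed from the corresponding quotient cover.
\item If $W$ is a representation of a subgroup $H\subseteq I$ over $\Q_p$, if $\rho_H$ is the cover $L/L^H$ and if $\mathfrak d$ is the discriminant of $L^H/K$, then
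\[
c(\rho,\Ind_H^IW)\,=\,c(\rho_H,W)+\frac12\ord(\mathfrak d)\dim W\;.
\]
\item Let $I$ act on $A$ by group automorphisms, and let $A_\rho=(A\times_k\Spec L)/I$. Consider the base change morphism from the N\'eron lft-model of $A_\rho$, tensored with $\cO_L$, to the N\'eron lft-model of $A_L$. Its determinant on Lie algebras has valuation $c(\rho,V(A))$, where $\ord t=1$.
\end{enumerate}
\end{thm}

These statements are proved in \cite{ck} \S 3.4, \S 3.5 and Thm.\ 7.1 respectively. For tori, (iii) is the theorem of Chai--Yu and de Shalit \cite{cy}.

\subsection{Relation to Jacobians}

Let $Y$ be a smooth projective curve over $\Omega$, possibly disconnected, and let a finite group $H$ act generically freely on $Y$, with quotient $C$. For a representation $V$ of $H$ over $\Q_p$, we consider
\[
\cG(Y,V)\,:=\,\left(V\otimes\Pic^0(Y)[p^\infty]\right)^H\;,
\]
a $p$-divisible group up to isogeny. The principal polarization identifies its dual with $\cG(Y,V^\vee)$, so
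\begin{equation}\label{height}
\hgt\cG(Y,V)\,=\,\dim\cG(Y,V)+\dim\cG(Y,V^\vee)\;.
\end{equation}
For a closed point $z\in C$, let $c_z(V)$ be the conductor of the local cover defined by any point of $Y$ above $z$.

\begin{prop}\label{cw}
We have
\[
\dim\cG(Y,V)-\dim\left(V\otimes H^0(Y,\Q_p)\right)^H\,=\,-\chi(C,\cO_C)\dim V+\sum_{z\in C}c_z(V)\;.
\]
\end{prop}

Over finite fields, related formulas for valuations of epsilon constants can be found in \cite{fk}. We use the reduction to the tame case of \cite{ck} \S 6.

\begin{proof}
Both sides are additive in $V$. If $V=\Ind_{H'}^HW$, then both sides agree with those for $(Y,H',W)$. On the left, this is Frobenius reciprocity. On the right, it follows from Mackey's formula, Theorem \ref{ckthm} (ii) and the Hurwitz formula
\[
\chi(\cO_{Y/H'})\,=\,[H:H']\,\chi(\cO_C)-\frac12\deg\mathfrak d_{(Y/H')/C}\;.
\]
If a normal subgroup $Q$ acts trivially on $V$, then both sides agree with those for $(Y/Q,H/Q,V)$, by Theorem \ref{ckthm} (i).

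By Artin's theorem over $\Q_p$ (cf.\ \cite{serre} Thm.\ 26), we may thus assume that $H$ is cyclic. Let us write $H=H_p\times H'$, where $H_p$ is the Sylow $p$-subgroup. The $p$-power cyclotomic polynomials are irreducible over unramified extensions of $\Q_p$. Hence the representation ring of $H$ over $\Q_p$ is spanned by the modules
\[
\Q_p[H_p/Q]\otimes W\,=\,\Ind_{Q\times H'}^HW\;,
\]
where $Q\subseteq H_p$ and where $W$ is a representation of $H'$. By the first paragraph, we may assume that $p\nmid|H|$.

Let $M\subset V$ be a stable lattice, and let $\mathcal E$ be the vector bundle on $C$ of $H$-equivariant functions on $Y$ with values in $M\otimes_{\Z_p}\Omega$. The Lie algebra of $(M\otimes\Pic^0(Y)[p^\infty])^H$ is $H^1(C,\mathcal E)$, so the left hand side equals $-\chi(C,\mathcal E)$. At a point of $Y$ whose tame generator has eigenvalues $\zeta_m^{r_i}$, the bundle $\mathcal E$ has a basis consisting of eigenvectors times functions that vanish to order $r_i$. Hence $\deg\mathcal E=-\sum_zc_z(V)$, and the Riemann--Roch theorem gives the claim.
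\end{proof}

\section{A bound for the number of moduli of a local cover}\label{moduli}

In this section, we fix a group $I=P\rtimes\langle s\rangle$, where $P$ is a $p$-group and $s$ has order $m$ prime to $p$, and a faithful representation $V$ of $I$ over $\Q_p$ of dimension $n$. We place the local $I$-covers in families over affine spaces on which $\Gm$ acts with positive weights, and we study how $c$ drops on the way to the origin.

\subsection{Katz--Gabber curves}

Let $I$ act on the affine line through $I/P$, by $s^*x=\zeta_m^{-1}x$, and let us put $t=x^{-m}$.

\begin{defi}
A \emph{Katz--Gabber curve} over $\Omega$ is a $P$-torsor $Y^\circ\to\A^1_\Omega$, together with an extension of the action of $P$ to an action of $I$ covering the one on $\A^1$, and with a base point above $x=0$ that is fixed by $s$. We write $Y$ for the smooth compactification of $Y^\circ$.
\end{defi}

The stabilizer of the component of $Y$ through the base point has the form $P_Y\rtimes\langle s\rangle$ with $P_Y\subseteq P$. This component is totally ramified above $x=\infty$, since a proper subgroup of $P_Y$ lies in a proper normal subgroup and since $\mathbb P^1$ is simply connected. It thus defines a local $(P_Y\rtimes\langle s\rangle)$-cover with tame generator $s$, whose invariants we denote by $c$, $f$ and $\sw$.

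By the theorem of Harbater, Katz and Gabber, every local $I$-cover with tame generator $s$ arises in this way from a connected curve, cf.\ \cite{harbater} and \cite{katz} Thm.\ 1.4.1. Here the base point exists because all complements of $P$ in $I$ are conjugate.

\begin{lem}\label{kgformula}
For every Katz--Gabber curve,
\begin{align*}
\dim\cG(Y,V)&=c+f-\age(s|V)-\dim V^s\;,\\
\hgt\cG(Y,V)&=\sw+f-\dim V^s\;.
\end{align*}
\end{lem}
\begin{proof}
The cover $Y\to Y/I=\mathbb P^1$ is branched at most at $t=0$ and $t=\infty$. The tame generator at the base point is $s^{-1}$. Proposition \ref{cw} therefore reads
\[
\dim\cG(Y,V)-f=-n+c+\age(s^{-1}|V)\;,
\]
which is the first equality. The second one follows from the first, \eqref{bisection} and \eqref{height}.
\end{proof}

The next lemma is an equivariant form of constructions of Saltman \cite{saltman} and Harbater \cite{harbater}.

\begin{lem}\label{param}
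There exist an affine space $R$ over $k$ with a linear action of $\langle s\rangle$ and a $P$-torsor $Q\to R$, with a compatible action of $I$ and an $s$-fixed point above $0$, which have the following property. For every $\Omega$, the map $\alpha\mapsto\alpha^*Q$ is a bijection from the set of $s$-equivariant polynomial maps
\[
\alpha:\A^1_\Omega\to R_\Omega\;,\qquad\alpha(x)=\sum_{j\geq1,\;p\nmid j}\alpha_jx^j\;,
\]
onto the set of isomorphism classes of Katz--Gabber curves over $\Omega$.
\end{lem}
\begin{proof}
Pointed torsors with such an action correspond to $s$-equivariant homomorphisms from the fundamental group, based at $0$, to $P$. We argue by induction on $|P|$, the case $P=1$ being trivial. Let $N$ be the $p$-torsion subgroup of the center of $P$, and let $\Phi':\pi_1(R')\to P/N$ solve the problem for $P/N$.

The obstruction to lifting $\Phi'$ to $P$ lies in $H^2(\pi_1(R'),N)$. This group injects into $H^2_{\textup{\'et}}(R',N)$, which vanishes by Artin--Schreier theory. The lifts form an affine space under $\Hom(\pi_1(R'),N)$, on which $s$ acts by affine transformations. Since $p\nmid m$, averaging produces an equivariant lift $\widetilde\Phi$. Let $\Psi:\pi_1(N\otimes k)\to N$ be given by the Artin--Schreier cover of the affine space $N\otimes_{\mathbb F_p}k$. We set $R=R'\times(N\otimes k)$, and we define $Q$ by the homomorphism $\widetilde\Phi\cdot\Psi$.

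Let $\varphi:\pi_1(\A^1_\Omega)\to P$ be equivariant. There is a unique $\alpha'$ such that $\varphi\equiv\Phi'\circ\alpha'_*$ modulo $N$. Then $\varphi\cdot(\widetilde\Phi\circ\alpha'_*)^{-1}$ is a homomorphism to $N$. By Artin--Schreier theory, it equals $\Psi\circ\alpha''_*$ for a unique polynomial $\alpha''$ whose exponents are prime to $p$. By uniqueness, $\alpha''$ is equivariant, and $\alpha=(\alpha',\alpha'')$ is the unique preimage of $\varphi$.
\end{proof}

Let us fix a bound for the degree of $\alpha$. The maps $\alpha$ then form an affine space $S$ over $k$, which carries a family $\cY^\circ\to\A^1\times S$ of Katz--Gabber curves. For any point $\alpha$ of the scheme $S$, we define $P_\alpha$, $c(\alpha)$, $f(\alpha)$ and $\sw(\alpha)$ by means of a geometric fiber $Y_\alpha$.

The group $\Gm$ acts on $S$ by $(\lambda\alpha)(x)=\alpha(\lambda x)$, and the invariants are constant along its orbits. By a \emph{cone}, we mean a closed irreducible $\Gm$-stable subset $Z\subseteq S$. Every cone contains $0$. We write $c(Z)$, $f(Z)$ and $\sw(Z)$ for the values at the generic point of $Z$.

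\subsection{Behavior of $c$ under specialization}

The Swan conductor is lower semicontinuous by a theorem of Deligne \cite{laumon}. We need a strict form of semicontinuity for $c$.

\begin{prop}\label{special}
Let $\beta\in S$ be a specialization of $\alpha\in S$.
\begin{enumerate}
\item If $(\sw+f)(\alpha)\neq(\sw+f)(\beta)$, then $(c+f)(\alpha)\geq(c+f)(\beta)+1$.
\item If $\sw(\alpha)\neq\sw(\beta)$, then $c(\alpha)\geq c(\beta)+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let us realize the specialization by a morphism $\Spec\cO\to S$, where $\cO$ is a complete discrete valuation ring with algebraically closed residue field. After a finite extension of $\cO$, the curve $Y_\alpha$ and its components are defined over the fraction field. The component of the normal scheme $\cY^\circ_\cO$ through the base section is then a $P_\alpha$-torsor over $\A^1_\cO$. Hence $P_\beta\subseteq P_\alpha$, and so
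\begin{equation}\label{fineq}
f(\alpha)\leq f(\beta)\;.
\end{equation}

After a further finite extension, there is a minimal semistable model $\cY$ of $Y_\alpha$ dominating the normalization of $\mathbb P^1_\cO$ in $Y_\alpha$, cf.\ \cite{liu} \S 2. By minimality, $I$ acts on $\cY$. The normalization of the special fiber of $\cY$ is an $I$-equivariant disjoint union $Y_\beta\amalg Y'$.

Each component of $Y_\alpha$ is a $P_\alpha$-cover of $\mathbb P^1$ which is totally ramified at one point and unramified elsewhere. By the Deuring--Shafarevich formula, it has $p$-rank zero. So the generic fiber of the semiabelian scheme $J=\Pic^0_{\cY/\cO}$ contains no copy of $\mu_p$. Subgroups of multiplicative type lift, so the special fiber contains none either. Consequently, $J$ is an abelian scheme, and its special fiber $\Pic^0(Y_\beta)\times\Pic^0(Y')$ has $p$-rank zero. We claim that
\begin{equation}\label{additive}
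\dim\cG(Y_\alpha,V)\,=\,\dim\cG(Y_\beta,V)+\dim\cG(Y',V)\;,
\end{equation}
where $\cG(Y',V)=(V\otimes\Pic^0(Y')[p^\infty])^I$.

To see this, let $M\subset V$ be a stable lattice. Then $M\otimes J[p^\infty]$ is a formal Lie group over $\cO$, of dimension $e$ say. Let us consider its endomorphisms $u=\sum_{h\in I}h$ and $u'=|I|-u$. The kernel of either one is given by a quotient $D$ of $\cO[[x_1,\dots,x_e]]$. If $\mathfrak p=(x_1,\dots,x_e)$, then
\[
\dim D_{\mathfrak p}\,\leq\,\dim D-1\,\leq\,\dim D/\mathfrak m_\cO D\;.
\]
Thus the dimension of each kernel on the generic fiber is at most its dimension on the special fiber. On both fibers, the dimensions of the two kernels add up to $e$. Hence neither dimension changes, and for $u'$ this is \eqref{additive}.

The same equality holds for $V^\vee$, so by \eqref{height} the heights add up in the same way. The group $\cG(Y',V)$ has no \'etale part; if its height is positive, then so is its dimension. By Lemma \ref{kgformula}, the difference $(c+f)(\alpha)-(c+f)(\beta)$ is therefore a nonnegative integer, which is positive if $\sw+f$ changes. This proves (i). If $\sw$ changes, then $\sw+f$ or $f$ changes, and (ii) follows in view of \eqref{fineq}.
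\end{proof}

\subsection{Purity of the jump loci}

\begin{lem}\label{purity}
Let $U$ be a smooth affine curve over $k$, let $Z$ be an irreducible affine $k$-variety, and let $\cL$ be a lisse sheaf on $U\times Z$ with coefficients in a finite field $\Lambda$ of characteristic $\neq p$. If the constructible function $z\mapsto\dim H^1_c(U_{\bar z},\cL)$ is not constant, then it differs from its generic value at some point of codimension one.
\end{lem}
\begin{proof}
Suppose that the set where the function differs from its generic value is nonempty and has codimension $\geq2$. Cutting $Z$ by general hypersurfaces through one of its closed points, we may assume that $Z$ is a surface and that this set is finite. Let $q:U\times Z\to Z$ be the projection, and let $\cF=R^1q_!\cL$. After replacing $Z$ by its normalization in a finite extension of its function field, $Z$ is normal and $\cF$ is constant on a dense open subset $j:Z^\circ\hookrightarrow Z$.

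The punctured strict localizations of a normal surface at its closed points are connected, so $\Lambda_Z[2]$ is perverse. Hence $\cL[3]$ is perverse. Since $q$ is affine, $Rq_!\cL[3]$ lies in ${}^pD^{\geq0}$, cf.\ \cite{bbd} Cor.\ 4.1.2. This means that at a geometric point $\bar z$ of codimension $e$, the local cohomology $H^i_{\bar z}(Rq_!\cL)$ vanishes for $i\leq e$. As $R^0q_!\cL=0$, we have
\[
H^0_{\bar z}(\cF)=H^1_{\bar z}(Rq_!\cL)\qquad\text{and}\qquad H^1_{\bar z}(\cF)\subseteq H^2_{\bar z}(Rq_!\cL)\;.
\]
So $H^0_{\bar z}(\cF)=0$ for $e\geq1$, and $\cF$ embeds into the constant sheaf $j_*j^*\cF$. By assumption, the cokernel is nonzero and has finite support. But its stalk at a closed point embeds into $H^1_{\bar z}(\cF)=0$, a contradiction.
\end{proof}

\begin{cor}\label{step}
Let $\varphi$ be one of the functions $\sw$ and $\sw+f$. If $\varphi$ is not constant on a cone $Z$, then there is a cone $Z'\subset Z$ of codimension one with $\varphi(Z')\neq\varphi(Z)$.
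\end{cor}
\begin{proof}
Let $\Lambda$ be a large finite field of characteristic prime to $p|I|$. After identifying roots of unity, the character of $V$ is the Brauer character of a $\Lambda[I]$-module. For each subgroup of $I$, the invariants of this module and of $V$ have the same dimension. Away from $x=0$, the scheme $\cY^\circ$ is an $I$-torsor over $U\times S$, where $U=\Spec k[t^{\pm1}]$; let $\cL$ be the associated lisse sheaf.

On the fiber above $\alpha$, the group $H^2_c$ has dimension $f(\alpha)$. By the Grothendieck--Ogg--Shafarevich formula, $H^1_c$ has dimension $\sw(\alpha)+f(\alpha)$. If we twist $\cL$ by a nontrivial Kummer sheaf of order prime to $|I|$, then $H^2_c$ vanishes, and $H^1_c$ has dimension $\sw(\alpha)$. So Lemma \ref{purity} applies to both functions. The components of the closure of $\{\alpha\in Z\,;\,\varphi(\alpha)\neq\varphi(Z)\}$ are $\Gm$-stable, and one of them is the desired cone.
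\end{proof}

\subsection{The bound}

\begin{prop}\label{bound}
Let $\rho$ be a local $I$-cover over $\Omega$ with tame generator $s$. Then $\rho$ is defined over an algebraically closed subfield $k'\subseteq\Omega$ whose transcendence degree $d$ over $k$ satisfies the following inequalities.
\begin{enumerate}
\item $c(\rho)-d\geq\age(s|V)$.
\item If $I=P\neq1$, then $c(\rho)-d\geq\codim V^g-1$ for some $g\in P$ of order $p$.
\item If $I=P$, then $c(\rho)+f(\rho)-d\geq n-\rk P$.
\end{enumerate}
\end{prop}
\begin{proof}
For a suitable degree bound, $\rho$ comes from a point $\alpha\in S(\Omega)$. Let $k'$ be the algebraic closure of $k(\alpha)$ in $\Omega$, and let $Z$ be the closure of the image of $\Gm\times\Spec k(\alpha)\to S$. Then $Z$ is a cone of dimension $D\geq d$, and it has the same invariants as $\rho$.

If $\beta\neq0$, then $P_\beta\neq1$ by Lemma \ref{param}, and hence $\sw(\beta)>0=\sw(0)$ because $V$ is faithful. So $\sw$ is nonconstant on every cone of positive dimension. Corollary \ref{step} and Proposition \ref{special} (ii) provide cones
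\[
Z=Z_D\supset\dots\supset Z_1\supset Z_0=\{0\}\;,\qquad\dim Z_i=i\;,\qquad c(Z_i)\geq c(Z_{i-1})+1\;.
\]
Since $c(0)=\age(s|V)$, we obtain (i).

Let now $I=P$. For every $\beta\in S$, the first ramification group is all of $P_\beta$, so
\begin{equation}\label{weak}
\sw(\beta)\,\geq\,\codim V^{P_\beta}\,=\,n-f(\beta)\;,
\end{equation}
with equality if and only if the second ramification group is trivial. In particular, $c(\beta)\geq\codim V^{P_\beta}$. If $P\neq1$, then $D\geq1$. Let $\beta$ be the generic point of $Z_1$, and let $g\in P_\beta$ have order $p$. Then $c(Z)-D\geq c(\beta)-1\geq\codim V^g-1$, which is (ii).

For (iii), we instead apply Corollary \ref{step} to $\sw+f$, until we reach a cone $Z'$ on which this function is constant. Its value there is $n$, the value at $0$. By Definition \ref{cdef}, we get $(c+f)(Z')=n$, and Proposition \ref{special} (i) shows that
\[
(c+f)(Z)-D\,\geq\,n-\dim Z'\;.
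\]
Let $\beta$ be the generic point of $Z'$. Equality holds in \eqref{weak}, so $P_\beta\cong(\Z/p)^r$ for some $r\leq\rk P$, and all its nontrivial characters have Swan conductor one. The $P_\beta$-torsor that induces $Y^\circ_\beta$ is thus given by $r$ equations $y_i^p-y_i=\lambda_ix$. By Lemma \ref{param}, the point $\beta$ is defined over the algebraic closure of $k(\lambda_1,\dots,\lambda_r)$. Hence $\dim Z'\leq\rk P$, as desired.
\end{proof}

\section{Arcs and N\'eron models}\label{arcs}

We only need the part of motivic integration that concerns dimensions, and we express it through transcendence degrees. Lemma \ref{change} is a form of the change of variables formula of Denef and Loeser \cite{dl}, and the use of N\'eron models to compute volumes follows \cite{ls}. We write $K'=k'((t))$, $K=\Omega((t))$ and $\cO=\Omega[[t]]$.

\subsection{The weight of a point}

For $\xi\in K^n$ and $N\in\Z$, let $\delta_N(\xi)$ be the transcendence degree over $k'$ of the field generated by the coefficients of $t^j$, $j<N$, in the coordinates of $\xi$. The sequence $nN-\delta_N(\xi)$ is nondecreasing, and we set
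\[
\cd_{k'}(\xi)\,:=\,\lim_{N\to\infty}\left(nN-\delta_N(\xi)\right)\,\in\,\Z\cup\{\infty\}\;.
\]

\begin{lem}\label{change}
Let $W$ be a smooth $K'$-variety of dimension $n$, let $\eta\in W(K)$, and let $u$ and $z$ be two systems of \'etale coordinates near $\eta$ that are defined over $K'$. Then
\[
\cd_{k'}(z(\eta))\,=\,\cd_{k'}(u(\eta))+\ord\det\frac{\partial z}{\partial u}(\eta)\;.
\]
\end{lem}
\begin{proof}
By symmetry, it suffices to prove the inequality $\geq$. Let $e$ be the order of the determinant, and let $\xi=u(\eta)$. By the inverse function theorem, $u$ has an analytic section $\sigma$ over a ball around $\xi$ with $\sigma(\xi)=\eta$. Let $\psi=z\circ\sigma$. If the ball is small enough, there is an integer $b\geq0$ such that for all $\xi'$ in the ball, $\det d\psi(\xi')$ has order $e$, the entries of $d\psi(\xi')^{-1}$ lie in $t^{-b}\cO$, and
\[
\ord\left(\psi(\xi)-\psi(\xi')-d\psi(\xi')(\xi-\xi')\right)\,\geq\,2\ord(\xi-\xi')-b\;.
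\]
For large $N\geq2b$, let $\xi'$ be the truncation of $\xi$ modulo $t^N$, and let $k_N\subseteq\Omega$ be the algebraic closure of the field generated over $k'$ by its coefficients. The point $\sigma(\xi')$ is algebraic over $k_N((t))$, hence rational over this field. So $\psi(\xi')$ and $d\psi(\xi')$ are defined over $k_N((t))$.

The lattice $d\psi(\xi')\,t^N\cO^n$ contains $t^{N+b}\cO^n$ with colength $nb-e$. Modulo $t^{N+b}$, the point $\psi(\xi)$ therefore lies in an affine space of dimension $nb-e$ defined over $k_N$. It follows that $\delta_{N+b}(\psi(\xi))\leq\delta_N(\xi)+nb-e$, and we let $N$ tend to infinity.
\end{proof}

\begin{defi}
Let $\theta=\varphi\cdot(du_1\wedge\dots\wedge du_n)^{\otimes\nu}$ be a rational $\nu$-canonical form on $W$ that is regular and nonzero at $\eta$. The \emph{weight} of $\eta$ with respect to $\theta$ is
\[
w_{k'}(\eta)\,:=\,\cd_{k'}(u(\eta))+\frac1\nu\ord\varphi(\eta)\;.
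\]
\end{defi}

By Lemma \ref{change}, the weight does not depend on $u$. Hence it is preserved by \'etale $K'$-morphisms that respect the forms. If $W$, $\theta$ and $u$ are defined over $k$ and if $d=\trdeg(k'/k)$ is finite, then the definition shows that
\begin{equation}\label{constants}
w_{k'}(\eta)\,\leq\,w_k(\eta)+d\;.
\end{equation}
Equality holds if $k'$ lies in the algebraic closure of the field generated over $k$ by the coefficients of $u(\eta)$.

\subsection{Weights on the twists of $A$}\label{twists}

Let $I\subseteq\Gamma$ fix the origin of $A$, let $V=V(A)$, and let $\rho$ be a local $I$-cover $L'/K'$ over $k'$. We write $L=L'\otimes_{K'}K$. The $K$-points of the semiabelian $K'$-variety $A_\rho$ are the $I$-equivariant maps $\Spec L\to A$. There is a natural morphism $A_\rho\to X_{K'}$ which becomes $\pi$ over $L'$. The pullback of $\theta$ is a translation invariant form on $A_\rho$, which we use to define weights. If the image $\gamma\in X(K)$ of a point $\eta\in A_\rho(K)$ lies outside $B$, then
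\begin{equation}\label{sameweight}
w_{k'}(\eta)=w_{k'}(\gamma)\;.
\end{equation}

The identity component of the N\'eron lft-model of $A_{L'}$ is $A\otimes_k\cO_{L'}$. Let $\cN$ be the open subgroup of the N\'eron lft-model of $A_\rho$ that is sent into it by the base change morphism. N\'eron lft-models commute with extensions of ramification index one, such as $k'[[t]]\subseteq\cO$, cf.\ \cite{blr} 10.1/3. So $\cN(\cO)$ is the set of equivariant maps $\Spec\cO_L\to A$.

On special fibers, the base change morphism is a homomorphism $\ev:\cN_{k'}\to A_{k'}$, which evaluates an equivariant map at the closed point. Its image lies in $A^I$, and the constant maps show that it is all of $A^I$. Hence the nonempty fibers of $\ev$ have dimension $n-f(\rho)$.

\begin{lem}\label{neronweight}
Let $\eta\in\cN(\cO)$ have reduction $\bar\eta$, and let $u$ be a system of \'etale coordinates on $\cN$ over $k'[[t]]$ near $\bar\eta$. Then
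\[
w_{k'}(\eta)\,=\,c(\rho)+\cd_{k'}(u(\eta))\,\geq\,c(\rho)+f(\rho)-\trdeg\left(k'(\ev\bar\eta)/k'\right)\;.
\]
\end{lem}
\begin{proof}
By Theorem \ref{ckthm} (iii) and translation invariance, $\theta$ is $t^{\nu c(\rho)}$ times a generator of the sheaf of relative $\nu$-canonical forms on $\cN$. This gives the equality. Moreover,
\[
\cd_{k'}(u(\eta))\,\geq\,n-\delta_1(u(\eta))\,=\,n-\trdeg(k'(\bar\eta)/k')\;,
\]
and the inequality follows from the dimension of the fibers of $\ev$.
\end{proof}

\section{A formula for the minimal log discrepancy}\label{formula}

We now prove Theorems \ref{main} and \ref{closedpoint}. We take $y$ as the origin of $A$, so that $\Gamma_y$ acts faithfully on $V=V(A)$. Given a divisor $E$ over $X$, we choose a smooth birational model $X'\to X$ with \'etale coordinates $z$ such that $E=\{z_1=0\}$. By \eqref{logdisc}, we have
\begin{equation}\label{localform}
\theta\,=\,(\text{unit})\cdot z_1^{\nu(a(E)-1)}(dz_1\wedge\dots\wedge dz_n)^{\otimes\nu}
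\end{equation}
at the generic point of $E$.

\subsection{The lower bound}

Let $E$ be a divisor over $X$ whose center $Z$ contains $\pi(y)$. Let $\Omega$ have infinite transcendence degree over $k(E)$. We choose an arc $\gamma:\Spec\cO\to X'$ through the generic point of $E$ such that the coefficients of $t^j$, $j\geq1$, in the $z_i(\gamma)$ are algebraically independent over $k(E)$. Then $\gamma$ induces the valuation $\ord_E$ on $k(X)$, and $\cd_k(z(\gamma))=1$. By \eqref{localform},
\[
w_k(\gamma)=a(E)\;.
\]

Let $\Spec L$ be a component of the $\Gamma$-torsor $A\times_X\Spec K$, let $I$ be its stabilizer, and let $\rho$ be the resulting local $I$-cover. Since $\pi$ is finite, we obtain an equivariant map $\eta:\Spec\cO_L\to A$. The closure $\widetilde Z$ of the image of its closed point maps onto $Z$, and it is fixed pointwise by $I$. Choosing the component suitably, we may assume that $y\in\widetilde Z$. Then $I\subseteq\Gamma_y$ and $\dim Z\leq f(\rho)$.

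Let $k'$ and $d$ be as in Proposition \ref{bound}. The point $\ev\bar\eta$ lies in $\widetilde Z$. Combining \eqref{constants}, \eqref{sameweight} and Lemma \ref{neronweight}, we find
\begin{equation}\label{lower}
a(E)\,\geq\,c(\rho)-d+\left(f(\rho)-\dim Z\right)\,\geq\,c(\rho)-d\;.
\end{equation}

Let us assume that $Z\subseteq B$. If $I$ is not a $p$-group, then its tame generator $s$ is nontrivial, and $a(E)\geq\mu_y(s)$ by Proposition \ref{bound} (i). If $I$ is a nontrivial $p$-group, then part (ii) gives $a(E)\geq\mu_y(g)$ for some $g$ of order $p$. If $I=1$, then $c(\rho)=d=0$ and $f(\rho)=n$. In this case, $\widetilde Z\subseteq A^g$ for some $g\in\Gamma_y$ of prime order, because $Z\subseteq B$, and so
\[
a(E)\,\geq\,n-\dim Z\,\geq\,\codim A^g\,\geq\,\mu_y(g)\;.
\]
This proves the inequality $\geq$ in Theorem \ref{main}. Since $X\setminus B$ is smooth and disjoint from $\Delta$, it also shows that $a(E)\geq0$ for all $E$.

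If $\Gamma_y$ is a $p$-group and $Z=\{\pi(y)\}$, then \eqref{lower} and Proposition \ref{bound} (iii) give $a(E)\geq n-\rk I\geq n-\rk\Gamma_y$. This is the inequality $\geq$ in Theorem \ref{closedpoint}.

\subsection{The upper bound}

We use two kinds of local $I$-covers $\rho$, for nontrivial subgroups $I\subseteq\Gamma_y$.
\begin{enumerate}
\item Let $I=\langle s\rangle$ have order $m$ prime to $p$. We put $r=0$ and $k'=k$, and we let $\rho$ be the cover $K'(t^{1/m})$ with tame generator $s$. Then $c(\rho)=\age(s|V)$.
\item Let $I\cong(\Z/p)^r$. We let $k'$ be an algebraic closure of the rational function field $k(\lambda_1,\dots,\lambda_r)$, and we define $\rho$ by the equations $y_i^p-y_i=\lambda_i/t$. All nontrivial characters have Swan conductor one, so $c(\rho)=n-f(\rho)$.
\end{enumerate}

\begin{prop}\label{upper}
In both cases, there is a divisor $E$ with $a(E)\leq c(\rho)-r$ whose center contains $\pi(y)$ and lies in $B$. There is also a divisor $E$ with center $\pi(y)$ and $a(E)\leq c(\rho)+f(\rho)-r$.
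\end{prop}
\begin{proof}
For the first statement, let $W$ be the identity component of $\cN_{k'}$, and put $b=0$. For the second one, let $W$ be the reduced identity component of the kernel of $\ev$, and put $b=f(\rho)$. Then $W$ is smooth of codimension $b$ in $\cN_{k'}$.

The cover $\rho$ and the twist $A_\rho$ are defined over $k'(t)$, and $\cN$ is defined over $k'[t]_{(t)}$. Let $F$ be the function field of $A_\rho$ over $k'(t)$. We choose \'etale coordinates $u_i\in F$ on $\cN$ near the generic point of $W$ such that $W$ is cut out by $t,u_1,\dots,u_b$. Let $\eta\in\cN(\cO)$ be an arc through the generic point of $W$ for which the coefficients of $t^j$, $j\geq1$, in the $u_i(\eta)$ are algebraically independent over $k'(W)$. Lemma \ref{neronweight} shows that
\[
w_{k'}(\eta)=c(\rho)+b\;.
\]

The $n+r$ elements
\[
\lambda_1,\dots,\lambda_r,\quad u_1/t,\dots,u_b/t,\quad u_{b+1},\dots,u_n
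\]
have order zero along $\eta$, and their residues are algebraically independent over $k$. So $\eta$ embeds $F$ into $K$, and the residue field of the induced valuation has transcendence degree at least $n+r$ over $k$.

Let $\gamma$ be the image of $\eta$ in $X(\cO)$, and let $v$ be the valuation that it induces on $k(X)$. The center of $v$ is the closure of the image of $\ev(W)$ in $X$. It contains $\pi(y)$ and lies in $B$, and for the second choice of $W$ it equals $\pi(y)$. In particular, $v$ is nontrivial. Since $\trdeg(F/k(X))=r+1$, the residue field of $v$ has transcendence degree at least $n-1$. By Zariski's theorem (cf.\ \cite{km} Lemma 2.45), $v=e\cdot\ord_E$ for a divisor $E$ over $X$ and an integer $e\geq1$.

The arc $\gamma$ lifts to $X'$, and $\ord z_1(\gamma)=e$. Hence $\cd_k(z(\gamma))\geq e$, and \eqref{localform} gives
\[
w_k(\gamma)\geq e\cdot a(E)\;.
\]
Let $k''\subseteq\Omega$ be the algebraic closure of the field generated over $k$ by the coefficients of $z(\gamma)$. As $k''((t))$ is algebraically closed in $K$, the point $\gamma$ and the components of the torsor $A\times_X\Spec K$ are defined over $k''((t))$. In case (ii), the Artin--Schreier classes of the $\lambda_i/t$ thus come from $k''((t))$. The uniqueness of their reduced polar parts implies that $\lambda_i\in k''$. So equality holds in \eqref{constants} in both cases. Using $a(E)\geq0$ and \eqref{sameweight}, we conclude that
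\[
a(E)\,\leq\,e\cdot a(E)\,\leq\,w_k(\gamma)\,=\,w_{k'}(\eta)-r\,=\,c(\rho)+b-r\;.\qedhere
\]
\end{proof}

Applied to $I=\langle g\rangle$, the first statement provides a divisor with $a(E)\leq\mu_y(g)$, which completes the proof of Theorem \ref{main}. Applied to an elementary abelian subgroup of maximal rank, the second one completes the proof of Theorem \ref{closedpoint}. In the remaining case $\Gamma_y=1$, the blowup of the smooth point $\pi(y)$ has log discrepancy $n$.

\begin{proof}[Proof of Corollary \ref{criterion}]
If the center of $E$ is not contained in $B$, then $a(E)\geq1$, and $a(E)\geq2$ if $E$ is exceptional. All other divisors are covered by Theorem \ref{main}.

For $g$ of order $p$, the number $\codim V^g$ is a positive multiple of $p-1$. So $\mu_y(g)\geq0$, with equality precisely if $p=2$ and $g$ is an involution fixing a divisor through $y$. This gives the statements on $(X,\Delta)$. It also shows that if $a(E)=0$, then every closed point of the center of $E$ lies in the support of $\Delta$. Since $X$ is $\Q$-factorial, the log discrepancy of $E$ with respect to $X$ is $a(E)+\ord_E\Delta$, which is therefore always positive.

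In the situation of (ii), we have $\Delta=0$, all divisors centered in $B$ are exceptional, and $\mu_y(g)\geq1$ for $g$ of order $p$. The assertions now follow from Theorem \ref{main}.
\end{proof}

\section{Applications}\label{applications}

\subsection{Multiplicative invariants and permutation representations}

\begin{cor}\label{lattice}
Let $\Gamma\neq1$ be a finite subgroup of $\textup{GL}_n(\Z)$, let $X=\Spec k[\Z^n]^\Gamma$, and let $r(g)$ denote the rank of $g-1$. Then $X$ is log terminal, and the smallest value of $a(E)$ for $E$ centered in the branch locus is the smallest of the numbers
\[
r(s)/2\quad(s\neq1\text{ of order prime to }p)\;,\qquad r(g)-1\quad(g\text{ of order }p)\;.
\]
If $r(g)\geq2$ for all $g\neq1$, then $X$ is canonical, and it is terminal if and only if $r(g)\geq3$ for all $g\neq1$.

If $\Gamma$ consists of permutation matrices, the same statements hold for $\A^n/\Gamma$. In particular, if $\Gamma$ contains no transposition, then $\A^n/\Gamma$ is terminal if and only if $\Gamma$ contains neither a $3$-cycle nor a double transposition.
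\end{cor}
\begin{proof}
The eigenvalues of an integral matrix of finite order are stable under inversion, so $\age(s)=r(s)/2$. The fixed locus of $g$ in $\Gm^n$ has codimension $r(g)$, and $r$ does not increase when $g$ is replaced by a power of prime order. So the first part follows from Theorem \ref{main} and Corollary \ref{criterion}. For the second part, translations along the diagonal commute with $\Gamma$, and they move any given point of $\A^n$ into $\Gm^n$.
\end{proof}

For example, let $\Z/p$ act on $\Z[\zeta]^j$ through a primitive $p$-th root of unity $\zeta$, and let $n=j(p-1)\geq3$. The fixed points are isolated, and their images are terminal singularities with minimal log discrepancy $n-1$. For $p=2$ and $n=3$, this is Totaro's threefold.

\subsection{Toric varieties and monomial representations}

Taking $Y=\A^n$ in the next statement, we obtain the extension of \cite{yperm} Thms.\ 1.2 and 1.3 to monomial representations that is proposed in \cite{yperm} Remark 1.4.

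\begin{cor}\label{toric}
Let $Y$ be a quasi-projective simplicial toric variety, and let $\Gamma$ be a finite group of automorphisms of $Y$ preserving the open torus $T$. Let $\pi:Y\to X=Y/\Gamma$ be the quotient, and write $K_Y=\pi^*(K_X+\Delta)$. Then $X$ is log terminal. The pair $(X,\Delta)$ is log canonical, and it is klt if $p\neq2$.
\end{cor}
\begin{proof}
Corollary \ref{criterion} takes care of the divisors whose center meets $T/\Gamma$. Let $D$ be the effective $\Q$-Cartier divisor on $X$ whose pullback is the toric boundary, and let $E$ be centered in its support. The form $\omega=\bigwedge_i dx_i/x_i$ has simple poles along the boundary, so the log discrepancy of $E$ with respect to $(X,\Delta)$ is $a(E)+\ord_ED$, where $a(E)$ is defined by \eqref{logdisc}. Since $\ord_ED>0$ and $\Delta\geq0$, it suffices to show that $a(E)\geq0$.

This is the usual argument by Frobenius splitting, compare the introduction of \cite{yperm}. With coordinates $z$ as in Section \ref{formula}, let us write $\omega=u\omega_0$, where $\omega_0=z_1^{-1}dz_1\wedge\dots\wedge dz_n$. The group $\Gamma$ acts on $\omega$ by signs, so $u^{p-1}\in k(X)$, and $\ord_Eu^{p-1}=(p-1)a(E)$. The Cartier operator fixes $\omega$; hence it sends $u^{1-p}\omega_0$ to $\omega_0$. If $a(E)$ were negative, it would send a form that is regular along $E$ to one with a pole, which is impossible.
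\end{proof}

\begin{remark}\label{example}
The formula of Theorem \ref{main} does not extend to the toric boundary. Let $p=3$, let $i^2=-1$, and let $\Gamma\subset\textup{GL}_3(k)$ be the group of order $12$ generated by the permutation $(123)$ and by $s=-i\cdot(12)$. Its nontrivial elements of order prime to $3$ have ages $5/4$, $3/2$ and $7/4$, so the formula would predict the value $1$.

The quotient $\A^3/\langle(123)\rangle$ is the hypersurface
\[
z^2=e_1^2e_2^2-e_2^3-e_1^3e_3\;,
\]
where the $e_j$ are the elementary symmetric functions. The blowup with weights $(3,2,1,3)$ on $(e_1,e_2,e_3,z)$ has the irreducible exceptional divisor $z^2+e_2^3=0$, of log discrepancy $9-6=3$. The element $s$ multiplies these coordinates by $(i^3,i^2,i,i^3)$, so it fixes this divisor pointwise. We obtain a divisor over $\A^3/\Gamma$ of log discrepancy $3/4$.
\end{remark}

\subsection{Quotients of ordinary abelian varieties}

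In characteristic zero, the Reid--Tai condition decides whether a quotient of an abelian variety has Kodaira dimension zero, cf.\ \cite{kl}. The following is its counterpart in characteristic $p$.

\begin{cor}
Let $A$ be an ordinary abelian variety. There is a nonzero pluricanonical form on $X$ that is regular along every divisor over $X$ if and only if $\Gamma$ acts freely in codimension one and all nontrivial elements of order prime to $p$ have age $\geq1$ at all their fixed points.
\end{cor}
\begin{proof}
Such a form pulls back to a regular form on $A$, that is, to a scalar multiple of a power of $\omega$. By \eqref{logdisc}, it exists if and only if $a(E)\geq1$ for all $E$. This says that $\Delta=0$ and that $X$ is canonical, so Corollary \ref{criterion} (ii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artin} M.~Artin, \emph{Wildly ramified $\Z/2$ actions in dimension two}, Proc. Amer. Math. Soc. 52 (1975).

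\bibitem{bbd} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{ck} C.-L.~Chai and C.~Kappen, \emph{A refinement of the Artin conductor and the base change conductor}, Algebr. Geom. 2 (2015); numbering as in arXiv:1303.0423.

\bibitem{cy} C.-L.~Chai and J.-K.~Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E.~de Shalit, Ann. of Math. 154 (2001).

\bibitem{djo} A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).

\bibitem{dl} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem{fk} H.~Fischbacher-Weitz, B.~K\"ock and A.~Marmora, \emph{Galois-module theory for wildly ramified covers of curves over finite fields}, arXiv:1412.3406.

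\bibitem{harbater} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra 8 (1980).

\bibitem{katsura} T.~Katsura, \emph{On Kummer surfaces in characteristic $2$}, in: Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978.

\bibitem{katz} N.~Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986).

\bibitem{kl} J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, in: Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem{km} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{laumon} G.~Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981).

\bibitem{liu} Q.~Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. 142 (2006).

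\bibitem{ls} F.~Loeser and J.~Sebag, \emph{Motivic integration on smooth rigid varieties and invariants of degenerations}, Duke Math. J. 119 (2003).

\bibitem{reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem{saltman} D.~Saltman, \emph{Noncrossed product $p$-algebras and Galois $p$-extensions}, J. Algebra 52 (1978).

\bibitem{serre} J.-P.~Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{tanno} M.~Tanno, \emph{On convergence of stringy motives of wild $p^n$-cyclic quotient singularities} (2022).

\bibitem{ty} J.~Tavernier and T.~Yasuda, \emph{The McKay correspondence and local heights for wild-by-tame split metacyclic groups}, arXiv:2605.04697.

\bibitem{totaro1} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. 28 (2019).

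\bibitem{totaro2} B.~Totaro, \emph{Terminal $3$-folds that are not Cohen--Macaulay}, arXiv:2407.02608.

\bibitem{wy} M.~M.~Wood and T.~Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities I}, Int. Math. Res. Not. (2015).

\bibitem{yamamoto} T.~Yamamoto, \emph{Pathological quotient singularities in characteristic three which are not log canonical}, arXiv:1811.05620.

\bibitem{ydisc} T.~Yasuda, \emph{Discrepancies of $p$-cyclic quotient varieties}, J. Math. Sci. Univ. Tokyo 26 (2019).

\bibitem{yopen} T.~Yasuda, \emph{Open problems in the wild McKay correspondence and related fields}, arXiv:2107.07073.

\bibitem{ymotivic} T.~Yasuda, \emph{Motivic integration over wild Deligne--Mumford stacks}, Algebr. Geom. 11 (2024).

\bibitem{yperm} T.~Yasuda, \emph{Quotient singularities by permutation actions are canonical}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 28.

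\end{thebibliography}

\end{document}
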